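\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\vspace{-3em}Moments of sums of exponentials, by recentring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brazitikos, Tang and Tkocz showed that, for $p \geq 2$, the $L_p$-norm of a weighted sum of independent exponential random variables is at least that of a centred Gaussian with the same variance. We give a short, self-contained proof. It consists of an integration by parts at the best centring of the sum, and a change of variables.
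\end{abstract}

\section{Introduction}

Weighted sums of independent exponential random variables arise in both convex geometry and algebra. In each setting one is led to ask how small their moments can be once the variance is fixed. The answer is known, and the purpose of this note is to simplify its proof.

\subsection{Geometric motivation: sections of the simplex}

The volume of a central hyperplane section of the regular simplex is, up to normalisation, a value of the density of such a sum. Webb \cite{Webb} used this to find the largest sections, and Ambrus and G\'argy\'an \cite{AG} have recently found the smallest. Melbourne, Roysdon, Tang and Tkocz \cite{MRTT} placed Webb's bound in a family of sharp moment inequalities for log-concave random variables. Their work raised the question of sharp comparisons between the $L_p$- and $L_2$-norms of sums of exponentials.

\subsection{Algebraic motivation: Hunter's inequality}

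Let $\cE, \cE_1, \cE_2, \dots$ be independent random variables with density $e^{-s}$ on $(0,\infty)$, let $G$ be a standard Gaussian random variable, and write $\|Y\|_p = (\E|Y|^p)^{1/p}$. The complete homogeneous symmetric polynomial of degree $\ell$ in $x_1, \dots, x_n$ equals $\frac{1}{\ell!}\E(\sum x_j\cE_j)^\ell$. Hunter \cite{Hun} proved that for even $\ell$ it is at least $\frac{1}{\ell!}\E G^\ell$ on the unit sphere of $\R^n$. Brazitikos and Pandis \cite{BP} have sharpened this for a fixed number of variables.

\subsection{Specifics and our result}

The main theorem of Brazitikos, Tang and Tkocz \cite[Theorem 1]{BTT} extends Hunter's inequality to all real exponents $p \geq 2$. It is the case $a = 0$ of the following statement.

\begin{theorem}\label{thm:main}
Let $p \geq 2$ and $n \geq 1$. For all real $x_1, \dots, x_n$ and $a$, the sum $X = \sum_{j=1}^n x_j\cE_j$ satisfies
\begin{equation}\label{eq:main}
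\|X - a\|_p \geq \|G\|_p\sqrt{\Var(X)}.
\end{equation}
\end{theorem}

\begin{remark}
The constant is the best possible. The sums $X_m = \frac{1}{\sqrt{2m}}\sum_{j=1}^{2m}(-1)^j\cE_j$ have variance $1$ and converge in distribution to $G$. Since $\E e^{\pm X_m} = (1-\frac{1}{2m})^{-m} \leq 2$, their absolute moments converge too.
\end{remark}

\begin{remark}
The shift adds no real generality: append $N$ summands with coefficient $-a/N$ and let $N \to \infty$. Its role is to shorten the proof, by giving us a single real parameter to optimise.
\end{remark}

The only earlier proof for all real $p \geq 2$ that we know of is the one in \cite{BTT}. It studies critical points in the coefficient vector, using Lagrange multipliers on the sphere. This yields a useful identity only when two coefficients differ, so equal coefficients are treated separately by means of Gaussian mixtures (Lemma 11 there). For $2<p<4$, the problem is then reduced to an integral depending on the largest coefficient. That integral is evaluated in terms of the gamma function (Lemma 9) and shown to be monotone through Stirling's formula and an infinite product (Lemma 10).

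The proof in Section \ref{sec:proof} needs none of these steps. It works with an arbitrary fixed coefficient vector, and its estimates rest on the Cauchy--Schwarz inequality and the bound $y \leq \sinh y$ for $y \geq 0$. Section \ref{sec:remarks} records that it also covers gamma summands.

\section{Proofs: the Gaussian lower bound (Theorem \ref{thm:main})}\label{sec:proof}

\subsection{Overview}

We keep the outline of \cite{BTT}, whose inductive part goes back to Hunter \cite{Hun}: lower the exponent from $p$ to $p-2$, and handle exponents below $2$ with the Fourier formula used by Haagerup \cite{Haa} and the modulus of the characteristic function. Both steps are carried out differently.

To lower the exponent we use a Stein-type identity, Lemma \ref{lm:parts}. This identity is known. It describes the zero-bias transform of Goldstein and Reinert \cite{GR} for our sums, and is an instance of a formula for infinitely divisible laws (see Arras and Houdr\'e \cite{AH}). Its Rademacher analogue has been used to link the exponents $p$ and $p-2$ in \cite{BMNO, TT}. Our sums are not symmetric, so the identity leaves an extra term. The first observation is that this term vanishes for the shift $a$ which minimises $\|X-a\|_p$.

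The second observation, Lemma \ref{lm:low}, is that the remaining Fourier integral need not be computed. It can be compared with the Gaussian one directly, by the substitution which turns $|\E e^{itX}|$ into $e^{-u^2/2}$. Changes of variables of a different kind were used for Ball's integral inequality by Melbourne and Roberto \cite{MR}.

\subsection{Auxiliary lemmas}

In both lemmas we assume that $\Var(X) = \sum x_j^2 = 1$. Let $J$ be a random index with $\Pp(J = j) = x_j^2$, independent of all the exponentials, and put
\[
X^* = X + x_J\cE.
\]

\begin{lemma}\label{lm:parts}
If $h\colon \R \to \R$ is $C^1$ and $h'$ has at most polynomial growth, then
\[
\E\big[(X - \E X)h(X)\big] = \E h'(X^*).
\]
\end{lemma}

\begin{proof}
The density of $\cE_j + \cE$ is $se^{-s}$, with derivative $-(s-1)e^{-s}$. Integrating by parts in $\cE_j$, with the other summands fixed, therefore gives
\[
\E\big[(\cE_j - 1)h(X)\big] = x_j\E h'(X + x_j\cE).
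\]
Multiply by $x_j$ and sum over $j$.
\end{proof}

\begin{lemma}\label{lm:low}
For $0 < q < 2$ and $a \in \R$, we have $\E|X^* - a|^q \geq \E|G|^q$.
\end{lemma}

\begin{proof}
By scaling, $|y|^q = c_q\int_0^\infty (1-\cos ty)\,t^{-q-1}\dd t$ for all real $y$, with a constant $c_q > 0$. For $t > 0$, define $b = b(t) \in (0,1]$ and $u = u(t) > 0$ by
\[
b = \sum_{j=1}^n \frac{x_j^2}{\sqrt{1+x_j^2t^2}}, \qquad u^2 = \sum_{j=1}^n \log(1+x_j^2t^2).
\]
Then
\[
\E\cos\big(t(X^*-a)\big) \leq \big|\E e^{itX^*}\big| = \bigg|\sum_{j=1}^n \frac{x_j^2}{1-ix_jt}\bigg|\prod_{k=1}^n \frac{1}{|1-ix_kt|} \leq be^{-u^2/2},
\]
whereas $\E\cos(tG) = e^{-t^2/2}$. By Tonelli's theorem, it is enough to show that
\begin{equation}\label{eq:goal}
\int_0^\infty \frac{1 - be^{-u^2/2}}{t^{q+1}}\,\dd t \geq \int_0^\infty \frac{1 - e^{-v^2/2}}{v^{q+1}}\,\dd v.
\end{equation}

For $s \geq 0$ we have $\log(1+s) \leq s/\sqrt{1+s}$, which is $y \leq \sinh y$ with $1+s = e^{2y}$. This and the Cauchy--Schwarz inequality with weights $x_j^2$ give, respectively,
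\begin{equation}\label{eq:two}
u^2 \leq t^2b \qquad \text{and} \qquad uu' = t\sum_{j=1}^n \frac{x_j^2}{1+x_j^2t^2} \geq tb^2.
\end{equation}
Dividing the second inequality by the first, we get $u'/u \geq b/t$. The first also shows that $u \leq t$. Hence
\[
\frac{b}{t^{q+1}} \leq \frac{u'}{u^{q+1}}.
\]
Since $u(t)$ increases to infinity, the substitution $v = u(t)$ yields, for $\varepsilon > 0$,
\begin{align*}
\int_\varepsilon^\infty \frac{1 - be^{-u^2/2}}{t^{q+1}}\,\dd t
&\geq \frac{\varepsilon^{-q}}{q} - \int_{u(\varepsilon)}^\infty \frac{e^{-v^2/2}}{v^{q+1}}\,\dd v \\
&= \frac{\varepsilon^{-q} - u(\varepsilon)^{-q}}{q} + \int_{u(\varepsilon)}^\infty \frac{1 - e^{-v^2/2}}{v^{q+1}}\,\dd v.
\end{align*}
As $\varepsilon \to 0$, we have $u(\varepsilon) = \varepsilon(1+O(\varepsilon^2))$, so the first term in the last line is $O(\varepsilon^{2-q})$ and tends to $0$. This proves \eqref{eq:goal}.
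\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For $p = 2$, the claim is just $\E(X-a)^2 \geq \Var(X)$. Let $p > 2$. We may assume that $X \neq 0$ and, by homogeneity, that $\sum x_j^2 = 1$.

\medskip
\emph{Step I: Recentring.} The function $a \mapsto \E|X-a|^p$ is differentiable and tends to infinity as $|a| \to \infty$. It suffices to prove \eqref{eq:main} at a point $a$ where it attains its minimum. The derivative vanishes there, that is,
\[
\E h(X) = 0, \qquad \text{where} \quad h(y) = (y-a)|y-a|^{p-2}.
\]
The function $h$ is $C^1$, with $h'(y) = (p-1)|y-a|^{p-2}$. Using first $\E h(X) = 0$ and then Lemma \ref{lm:parts}, we obtain
\begin{equation}\label{eq:lower}
\E|X-a|^p = \E\big[(X-a)h(X)\big] = \E\big[(X-\E X)h(X)\big] = (p-1)\E|X^*-a|^{p-2}.
\end{equation}
Gaussian integration by parts gives $\E|G|^p = (p-1)\E|G|^{p-2}$. So \eqref{eq:main} follows once we know that
\begin{equation}\label{eq:star}
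\E|X^*-a|^{p-2} \geq \E|G|^{p-2}.
\end{equation}

\emph{Step II: Induction on $\lfloor p/2 \rfloor$.} For $2 < p < 4$, inequality \eqref{eq:star} is Lemma \ref{lm:low}. For $p \geq 4$, note that conditionally on $J$, the variable $X^*$ is a weighted sum of $n+1$ independent exponentials with variance $1 + x_J^2 \geq 1$. Thus \eqref{eq:star} follows from the theorem for the exponent $p - 2 \geq 2$, which holds for all sums and all shifts by the inductive hypothesis. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{Gamma summands}

It is noted in \cite[Section 4.1]{BTT}, with the details omitted, that the theorem extends to $X = \sum x_j\Gamma_j$, where the $\Gamma_j$ are independent gamma variables with unit scale and arbitrary shapes $\gamma_j > 0$. In our proof only the weights change. Normalise so that $\Var(X) = \sum \gamma_jx_j^2 = 1$, and take
\[
\Pp(J=j) = \gamma_jx_j^2, \qquad b = \sum_{j=1}^n \frac{\gamma_jx_j^2}{\sqrt{1+x_j^2t^2}}, \qquad u^2 = \sum_{j=1}^n \gamma_j\log(1+x_j^2t^2).
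\]
The gamma densities $f_\gamma$ satisfy $\gamma f_{\gamma+1}'(s) = -(s-\gamma)f_\gamma(s)$, and $\Gamma_j + \cE$ has density $f_{\gamma_j+1}$. This gives Lemma \ref{lm:parts}. The two inequalities in \eqref{eq:two} hold with the weights $\gamma_jx_j^2$, which gives Lemma \ref{lm:low}. Steps I and II are unchanged, because $X + x_j\cE$ is again a sum of gamma variables.

\subsection{Gaussian quadratic forms}

Let $A$ be a real symmetric matrix and $Z$ a standard Gaussian vector. After diagonalising $A$, the form $\langle AZ, Z\rangle$ becomes a sum of gamma variables with all $\gamma_j = \frac12$. Hence, for $p \geq 2$ and $a \in \R$,
\[
\big\|\langle AZ, Z\rangle - a\big\|_p \geq \|G\|_p\sqrt{2\operatorname{tr}(A^2)}.
\]

\end{document}
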